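# Ruskey's Gray code conjecture holds for all posets of large width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruskey conjectured in 1988 that if a poset has equally many even and odd linear extensions, then these can be listed so that consecutive ones differ by a transposition. We prove this for every poset whose width, or more generally whose jump number, exceeds an absolute constant. The listing can be taken cyclic and to use only adjacent transpositions. For every such poset, balanced or not, we determine the length of the longest cyclic listing.

## 1. Introduction

Let $P$ be a poset with $n$ elements, and write its linear extensions as words $u=u_1\cdots u_n$. A position $i$ is a *jump* of $u$ if $u_i$ and $u_{i+1}$ are incomparable. Swapping these two entries gives a linear extension $\tau_i u$. Let $G(P)$ be the graph on the $e(P)$ linear extensions whose edges are these swaps. Its minimum degree $s(P)$ is the *jump number* of $P$.

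The graph $G(P)$ is connected and bipartite, the two classes being the even and the odd extensions. The absolute difference of their sizes is the *sign imbalance* $\mathrm{si}(P)$.

Ruskey [10] conjectured that if $\mathrm{si}(P)=0$, then the linear extensions can be listed by transpositions. He also asked whether adjacent transpositions suffice, and he later raised the weaker question of a perfect matching [11]. See [7, 13] for the status of these problems.

**Previous results.** The conjecture was known for special families, including:

- the $2\times k$ grids (Ruskey and Proskurowski [12]);
- ranked posets in which every non-maximal element has at least two upper covers (Pruesse and Ruskey [8]);
- disjoint unions of chains (Ruskey [11]);
- disjoint unions $P+Q$ in which $e(Q)$ is even and $G(Q)$ has a Hamilton path (Stachowiak [14]).

For arbitrary posets, Pruesse and Ruskey [9] found a listing that uses one *or two* adjacent transpositions per step. Recently, in proving Lehmer's conjecture, Verhoeff [16] showed that for disjoint unions of chains, outside two exceptional families, $G(P)$ has a cycle missing exactly $\mathrm{si}(P)$ vertices.

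Our result assumes only a lower bound on the jump number, independent of $n$.

**Theorem.** *There is an absolute constant $s_0$ such that, for every finite poset $P$ with $s(P)\ge s_0$, the graph $G(P)$ has a cycle of length $e(P)-\mathrm{si}(P)$.*

By bipartiteness no cycle can be longer, even if non-adjacent transpositions are allowed.

**Corollary.** *Suppose that $s(P)\ge s_0$. This holds if $P$ has width greater than $s_0$, or if its chains have at most $n/(s_0+1)$ elements. Then:*

1. *$G(P)$ has a Hamilton cycle if and only if it has a perfect matching, if and only if $\mathrm{si}(P)=0$.*
2. *$G(P)$ has a Hamilton path if and only if $\mathrm{si}(P)\le1$.*

*Proof.* An extension with $s(P)$ jumps partitions $P$ into $s(P)+1$ chains, which gives the two sufficient conditions. If $\mathrm{si}(P)=1$, attach the omitted vertex to a neighbour on the cycle. The rest is immediate. ∎

Thus, for each fixed height, Ruskey's conjecture has at most finitely many exceptions. Also, White [18] proved that the $a\times b$ grid with $a,b>1$ is balanced exactly when $a\equiv b\pmod 2$. So for $a,b>s_0$, the standard Young tableaux of shape $a\times b$ have a cyclic Gray code by swaps of consecutive entries exactly when $a\equiv b \pmod 2$.

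We do not settle the conjecture for jump number below $s_0$. The constant is effective but large, and we have not optimized it. Some hypothesis is needed for a cycle: a chain of even size together with two isolated points is balanced and has jump number 2, but its graph has no Hamilton cycle [14].

**Method.** We start from the sign-reversing involution that swaps $2i-1$ and $2i$ for the least possible $i$. It is the key tool of Wachs [17] and of Eu, Lin and Lo [4] for signed Euler–Mahonian identities. Its poset form appears in [11, 15, 18]. Allowing all such swaps partitions the graph into hypercubes, and Verhoeff [16] glued these cubes together for unions of chains.

For unions of chains, all fixed points of the involution have the same sign and can be omitted. In a general poset, fixed points of both signs occur, and the cycle must connect them. We modify the involution in §2. In §§3–6 we use an isoperimetric inequality to route the fixed points to one another with small congestion. We assemble the cycle in §§7–8.

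**Two cited results.** The first is stated in a slightly weakened form.

**(A)** (Dyer and Frieze [3].) Let $K\subset\mathbb R^n$ be a convex body of diameter at most $1$ in some norm. If closed sets $K_1,K_2\subseteq K$ are at distance at least $\varepsilon$ in that norm, then
$$\operatorname{vol}(K\setminus(K_1\cup K_2))\ge\varepsilon\min(\operatorname{vol}K_1,\operatorname{vol}K_2).$$

**(B)** (Dvořák, Gregor and Koubek [2].) Let $m\ge5$ and $1\le k<m$. Let $a_1,b_1,\dots,a_k,b_k$ be distinct vertices of the hypercube $Q_m$, with $a_i$ and $b_i$ at odd distance for each $i$. Then the vertices of $Q_m$ can be partitioned into $k$ paths, the $i$th joining $a_i$ to $b_i$.

We also use the classical fact that any two vertices at odd distance in a hypercube are the ends of a Hamilton path [5].

**Conventions.** Deleting an element comparable to all others does not change $G(P)$ up to isomorphism. We therefore assume that every element is incomparable to some other element.

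Write $G=G(P)$, and let $V$ be its vertex set. Let $J(u)$ be the degree of $u$, let $s=\min J$, and let $\Delta=\max J$. Call the two vertex classes *black* and *white*. All implicit constants are absolute, and $s$ is sufficiently large. Two positions are *far* if they differ by at least $10$.

## 2. The cube partition

A jump $i$ of $u$ is *crowded* if $i-1$ or $i+1$ is also a jump. An uncrowded jump $i$ is *live* if it is crowded in $\tau_i u$, and *quiet* otherwise. These properties depend only on the window $u_{i-1}u_iu_{i+1}u_{i+2}$, where we pad $u$ with an artificial minimum and maximum.

Let $S(u)$ consist of:

- all odd jumps;
- all quiet jumps $i\equiv2\pmod4$;
- all quiet jumps $i\equiv0\pmod4$ with no other jump within distance $3$.

Put $\dim u=|S(u)|$, and let $\lambda(u)$ be the number of live jumps.

**Lemma 1.**

(a) *$S(u)$ contains no two consecutive positions, and $S(\tau_i u)=S(u)$ for $i\in S(u)$.*

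(b) *For any jump $p$, the sets $S(u)$ and $S(\tau_pu)$ agree outside $[p-4,p+4]$. In particular, their sizes differ by at most $5$.*

(c) *$J(u)\le7(\dim u+\lambda(u))$.*

*Proof.* (a) Even members of $S(u)$ are uncrowded, which gives the first claim.

Suppose $i$ is odd. The swap can create or destroy jumps only at $i\pm1$. These two positions are not quiet jumps in either word, and the windows of all other even positions are unchanged. A multiple of $4$ within distance $3$ of $i$ belongs to neither set. For every other multiple of $4$, the jumps within distance $3$ are unchanged. Hence $S$ is unchanged.

Suppose $i$ is even. Then $i$ is quiet in both words, and the two words have the same jumps. The only other even positions whose windows change are $i\pm2$. If $i\equiv2\pmod 4$, the jump at $i$ excludes them from both sets. If $i\equiv0\pmod4$, they are not jumps.

(b) Membership of $i$ in $S(u)$ depends only on $i$ and the entries in positions $i-3,\dots,i+4$. The size bound then follows from (a).

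(c) We show that every jump $i$ is within distance $3$ of a live jump or of a member of $S(u)$. We may assume that $i$ is not live and has no odd jump within distance $3$. Then $i$ is even and quiet. If $i\notin S(u)$, then $4\mid i$ and there is a jump $j=i\pm2$. This jump is uncrowded, so it is either live, or quiet and in $S(u)$. ∎

By (a), the swaps $\tau_i$ with $i\in S(u)$ commute and generate a hypercube of dimension $\dim u$ containing $u$. These *cubes* partition $V$, and we write $S(C)$ and $\dim C$ for a cube $C$.

The cubes of dimension $0$ are the *fixed points* of the sign-reversing involution $u\mapsto\tau_{\min S(u)}u$. A fixed point has no odd jump, and hence no crowded jump. Every other cube has equally many black and white vertices. We may therefore **discard $\mathrm{si}(P)$ fixed points of the majority colour**, leaving a set $F$ of fixed points with equally many of each colour. Our cycle will contain exactly the vertices not discarded.

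Lemma 1(b) gives the following rule.

> **Parallel edges.** Let $u'=\tau_pu$. If $I\subseteq S(u)$ consists of positions far from $p$, then $I\subseteq S(u')$. Performing the swaps in $I$ on both $u$ and $u'$ gives another edge of $G$. At most $10$ members of $S(u)$ are not far from $p$.

Call a position *remote* for a cube $C$ if it is far from every member of $S(C)$. Its window is the same throughout $C$. If $p$ is a remote jump, then $\tau_p$ maps $C$ onto a face of another cube $C^p$, with $S(C^p)\supseteq S(C)$. If $p$ is also live, then $S(C^p)$ contains the odd position $p-1$ or $p+1$, so $\dim C^p>\dim C$. By Lemma 1(c), for $u\in C$,
$$\#\{\text{remote live jumps of }C\}\ge J(u)/7-20\dim C.\tag{1}$$

Fix $D=60$. A vertex or cube is *good* if its dimension is at least $D$, and *bad* otherwise. It is *low* if its dimension lies in $[D,D+4]$. Every good neighbour of a bad vertex is low.

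Split each good cube $C$ into *cells*: the copies of $Q_{20}$ generated by the $20$ smallest members of $S(C)$. Let $\Gamma$ be the graph on the cells in which two cells are adjacent when an edge of $G$ joins them.

## 3. Moving paths into the good vertices

Call a vertex $u$ *thin* if it has at most $200$ crowded jumps and $\lambda(u)\ge J(u)/8$. Every crowded jump is within distance $1$ of an odd jump. Together with Lemma 1(c), this shows that all bad vertices and all low vertices are thin.

**Lemma 2.** *There are sets $U(u)\subseteq V$, indexed by the thin vertices, such that each vertex lies in $O(1)$ of them and the following holds. Let $w_0,\dots,w_k$, with $k\geq 0$, be a path of thin vertices with $w_0$ low.*

(a) *There is a randomly chosen walk of good vertices from $w_0$ to a vertex of $U(w_k)$. It ends at any given vertex with probability $O(J(w_k)^{-D})$. It visits any given $z\ne w_0$ with probability at most*
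$$O(1/s)\,\mathbf 1_{z\in U(w_0)}+\sum_{i:\,z\in U(w_i)}O\big(J(w_i)^{-D}\big).$$

(b) *If $w_k$ is also low, then $w_0$ and $w_k$ are joined by a walk of good vertices inside $\bigcup_iU(w_i)$.*

*Proof.* For a set $T$ of pairwise far live jumps of $u$, let $u^T$ be the result of performing all the swaps in $T$. Each member of $T$ is crowded in $u^T$. So $u^T$ has at least $|T|$ odd jumps, and it is good if $|T|\ge D$.

Put $U(u)=\{u^T:|T|\le2D\}$. If $z=u^T\in U(u)$, then $z$ has at most $200+10D$ crowded jumps, and $T$ is a subset of them. Thus $z$ determines $T$, and hence $u$, up to $O(1)$ choices.

Let $B$ be a set of at most $2D$ positions. A *sample at $u$ avoiding $B$* is a set of $D$ live jumps of $u$ chosen successively, each uniformly among those far from $B$ and from the previous choices. There are always at least $J(u)/8-57D\ge J(u)/16$ options. Consequently, for any fixed $T$ with $|T|\le2D$,
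$$\Pr(\text{the sample is contained in }T)=O(J(u)^{-D}),\qquad \Pr(\text{its first member is in }T)=O(1/s).\tag{2}$$

Take a sample $R_0$ at $w_0$ avoiding $S(w_0)$, and walk to $w_0^{R_0}$ by performing its swaps in the order chosen. These swaps preserve all members of $S(w_0)$, so the vertices visited are good.

For $1\le i\le k$, take a sample $R_i$ at $w_{i-1}$ avoiding the position of the swap from $w_{i-1}$ to $w_i$. Its members are also live in $w_i$, and $w_{i-1}^{R_i}$ is adjacent to $w_i^{R_i}$.

To pass from $w_{i-1}^{R_{i-1}}$ to $w_{i-1}^{R_i}$, take a further sample $R'$ at $w_{i-1}$ avoiding $R_{i-1}\cup R_i$. One swap at a time, perform $R'$, undo $R_{i-1}$, perform $R_i$, and undo $R'$. Then cross to $w_i^{R_i}$. The walk ends at $w_k^{R_k}$.

From $w_0^{R_0}$ onwards, each vertex visited has the form $w_i^T$, where $|T|\le2D$ and $T$ contains one of at most three samples associated with $w_i$. Such a vertex is good. Also, $w_i$ and $w_i^T$ determine $T$, and the degrees of adjacent vertices differ by at most $2$. So (a) follows from (2).

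For (b), pass in the same way from $R_k$ to a sample at $w_k$ avoiding $S(w_k)$, and then undo that sample. ∎

## 4. Room around the fixed points

**Lemma 3.** *Each fixed point $v$ lies in a connected set $\Phi(v)$ of thin vertices such that:*

(a) *$|J(z)-J(v)|\le4$ for all $z\in\Phi(v)$;*

(b) *$|\Phi(v)|\ge n\Delta/\big(8(J(v)+1)^3\big)$;*

(c) *each vertex $z$ lies in $O(J(z)^3)$ of the sets $\Phi(v)$.*

*Proof.* Put $J=J(v)$. The jumps cut $v$ into $J+1$ chains, called *runs*. An entry *slides $k$ to the right* if it is incomparable to the next $k$ entries, and similarly to the left. No entry slides in both directions, since $v$ has no crowded jump. We use the following observation and its mirror image.

> $(*)$ Suppose $b$ is the $k$th or a later entry of its run and is incomparable to some earlier entry. Let $x$ be the last such earlier entry. Then all entries after $x$, up to and including $b$, are $\le b$, and $x$ slides $k$ to the right.

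The first claim follows from the choice of $x$. None of these entries can be above $x$, since $x\not<b$. There are at least $k$ of them, since $x$ precedes the run of $b$.

**Choosing two elements.** Every entry is incomparable to some other entry. This step is symmetric under reversal, so assume that at least $n/2$ entries are incomparable to an earlier entry. One run contains at least $n/(2(J+1))$ of them. By $(*)$, some entry $x$ slides $\alpha\ge n/(2(J+1))$ to the right.

The jumps of one parity in a vertex of degree $\Delta$ give at least $\Delta/2$ disjoint incomparable pairs. Hence there are a run $A$ of $v$ and a later run $B$ joined by $h\ge\Delta/(J+1)^2$ of these pairs. Put $k=\lceil h/2\rceil$. Since $2(k-1)<h$, one such pair $(a,b)$ has $a$ outside the last $k-1$ entries of $A$ and $b$ outside the first $k-1$ entries of $B$.

Apply $(*)$ to $b$ and its mirror image to $a$. We obtain an entry $x'$ sliding $k$ to the right and an entry $y'$ sliding $k$ to the left. Put $y=x'$ if $x'\ne x$, and $y=y'$ otherwise. Then $x\ne y$, and:

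> $(**)$ If $x$ and $y$ are comparable and consecutive in $v$, then the two entries flanking them exist and are incomparable.

Indeed, in this situation $x$ and $y$ cannot both slide right. So $x=x'$ and $y=y'$, and they occur in the order $yx$. The entry before $y$ is $\ge a$, and the entry after $x$ is $\le b$. If these two entries were comparable, we would have $a<b$.

**The set $\Phi(v)$.** Write $u-Z$ for the word $u$ with the elements of $Z$ deleted. Put $M=v-\{x,y\}$ and
$$\Phi(v)=\{z\in V:z-\{x,y\}=M\}.$$
This is the set of linear extensions of a poset refining $P$, so it is connected.

Inserting one entry into a linear extension increases its number of jumps by $0$, $1$ or $2$. This proves (a). For $z\in\Phi(v)$, all but at most $14$ of the four-entry windows of $z$ are windows of $v$, and conversely. Thus $z$ has at most $14$ crowded jumps and at least $J/7-14$ live jumps, so it is thin.

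**Proof of (b).** The gaps of $M$ into which $x$ alone can be inserted form an interval $I_x$ with $|I_x|\ge\alpha$. Likewise $|I_y|\ge k$. If $x$ and $y$ are incomparable, every pair in $I_x\times I_y$ gives a member of $\Phi(v)$.

Otherwise, say $x<y$. Every pair $(i,j)\in I_x\times I_y$ with $i\le j$ gives a member. Each endpoint of $I_x$ is at most the corresponding endpoint of $I_y$. So if $(i,j)\in I_x\times I_y$ and $i>j$, then $(j,i)\in I_x\times I_y$ too. In all cases $|\Phi(v)|\ge\alpha k/2$, which gives (b).

**Proof of (c).** Fix $z$. For each $v$ with $z\in\Phi(v)$, choose a minimal subset $Z$ of its pair $\{x,y\}$ such that $z-Z=v-Z$.

Suppose $Z\ne\varnothing$, and take a path from $z$ to $v$ through extensions that agree after deleting $Z$. Its first swap involves some $c\in Z$. So $c$ is one of the at most $2J(z)$ entries at a jump of $z$. If $Z=\{c,c'\}$, then $z-c\ne v-c$ by minimality, and the same argument puts $c'$ at a jump of $z-c$. Hence there are $O(J(z)^2)$ possibilities for $Z$.

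Given $Z$, we know $v-Z$. Group the positions of $v$ into dominoes $(1,2),(3,4),\dots$. The two entries of each domino are comparable. So an element of $Z$ whose domino partner is outside $Z$ occupies its first or last admissible gap of $v-Z$. The same holds for an unpaired final entry. This leaves $O(1)$ possibilities for $v$, unless $Z$ is itself a domino. In that case $(**)$ shows that $Z$ is inserted at a jump of $z-Z$, leaving at most $J(z)$ possibilities. ∎

## 5. Covering the bad vertices

**Lemma 4.** *The bad vertices that were not discarded are exactly the interior vertices of a family of disjoint paths with low ends. These paths, called connectors, are of two kinds:*

(i) *for each $v\in F$, one path through $v$ whose two ends, called ports, have the colour opposite to $v$;*

(ii) *paths whose two ends are adjacent vertices of one cell.*

*A good cube that meets a connector contains either one port or the two ends of one connector of kind* (ii), *and no other connector ends.*

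*Proof.* For a bad cube $C$, consider the cubes $C^p$ with $p$ remote and live. The set $S(C^p)\setminus S(C)$ is nonempty and lies in $[p-4,p+4]$. By (1), there are therefore at least $(s/7-20D)/9$ distinct such cubes.

Conversely, a given cube $C'$ arises in this way from only $O(1)$ bad cubes. Indeed, $\dim C'\le D+4$, the position $p$ is next to a member of $S(C')$, and $C$ is determined by $p$ and a suitable vertex of $C'$.

By Hall's theorem, we can assign two such *successors* to each member of $F$, and one to each bad cube of positive dimension, with all assigned successors distinct. Dimension increases on passing to a successor. Starting from the bad cubes that are not themselves successors, we obtain sequences
$$C_1\to C_2\to\cdots\to C_t$$
in which $C_t$ is low and the other cubes are bad. They cover all bad cubes not discarded. They are disjoint, except that two sequences start at each $v\in F$. Each $C_j$ is joined by parallel edges to a face of $C_{j+1}$.

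Suppose $C_1=\{v\}$. Step from $v$ into $C_2$, traverse a Hamilton path of $C_2$, step into $C_3$, and so on, stopping on entering $C_t$. Each cube is entered at a vertex of the colour opposite to $v$. The two sequences from $v$ together give a connector of kind (i).

Suppose $\dim C_1\ge1$. We claim that for every $j<t$ and $i\in S(C_j)$, there is a path covering exactly $C_1\cup\dots\cup C_j$ whose ends lie in $C_j$ and differ by $\tau_i$. This is clear for $j=1$.

For $j>1$, the ends of a path for $j-1$ are joined to the ends of an edge $f$ of $C_j$. Since $\dim C_j\ge2$, there is a Hamilton cycle of $C_j$ through $f$. It has at least two edges in direction $i$. Delete one of these other than $f$, and replace $f$ by the detour through the previous path. This proves the claim.

Apply the claim with $j=t-1$ and $i=\min S(C_{t-1})$, and extend both ends into $C_t$. By Lemma 1(b), $i$ is among the six smallest members of $S(C_t)$. So the new ends are adjacent vertices of one cell. ∎

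## 6. Routing between the ports

The next estimate is standard. The use of the order polytope for this purpose is due to Karzanov and Khachiyan [6], and the choice of norm to Dyer and Frieze [3].

**Lemma 5.** *For $X\subseteq V$, the set $\partial X$ of edges leaving $X$ satisfies*
$$|\partial X|\ge\frac{\min(|X|,|V\setminus X|)}{2n}.$$

*Proof.* Assume $\varnothing\ne X\ne V$. The order polytope
$$K=\{t\in[0,1]^P:t_x\le t_y\text{ whenever }x<y\}$$
has $\ell_\infty$-diameter $1$. It is triangulated by the simplices $0\le t_{u_1}\le\dots\le t_{u_n}\le1$ for $u\in V$, each of volume $1/n!$. Two simplices share a facet exactly when the corresponding extensions are adjacent. Such a facet has area $\sqrt2/(n-1)!$, and its unit normal has $\ell_1$-norm $\sqrt2$.

Let $K_1$ be the union of the simplices of $X$. Let $K_2$ be the set of points of $K$ at $\ell_\infty$-distance at least $\varepsilon$ from $K_1$. The rest of $K$ has volume $2\varepsilon|\partial X|/(n-1)!+o(\varepsilon)$. Apply (A) and let $\varepsilon\to0$. ∎

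There are $|F|$ black ports and $|F|$ white ports, all in different cells.

**Lemma 6.** *There are $|F|$ directed paths in $\Gamma$, one starting at each cell with a black port and one ending at each cell with a white port, such that each cell lies on at most two of them.*

*Proof.* We first construct a fractional solution.

**Spreading.** For each port of each $v\in F$, choose a uniformly random vertex of $\Phi(v)$. Join the port to it by a path inside the union of $\Phi(v)$ and the connector of $v$. All vertices of this path are thin.

By Lemma 3 and the disjointness of the connectors, a vertex $u$ lies on $O(J(u)^3)$ of these paths. The expected number of paths ending at $u$ is $O(J(u)^6/(n\Delta))$.

Apply Lemma 2(a) to each path. Recall that $D\ge7$ and that each vertex lies in $O(1)$ of the sets $U(u)$. We obtain random walks of good vertices, one from each port, such that for every $z$,
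$$\mathbb E\,\#\{\text{walks visiting }z\}\le\mathbf 1_{z\text{ is a port}}+O(1/s),$$
$$\mathbb E\,\#\{\text{walks ending at }z\}\le\delta,\qquad\text{where }\delta=O\!\left(\frac1{sn\Delta}\right).$$
Regard these as families of walks weighted by their probabilities. Let $\mu$ and $\nu$ be the resulting measures on endpoints, for the black and white ports respectively.

**Joining.** The measures $\mu$ and $\nu$ have equal total mass. By Lemma 5, for every $X\subseteq V$,
$$|\mu(X)-\nu(X)|\le\delta\min(|X|,|V\setminus X|)\le2n\delta\,|\partial X|.$$
The max-flow min-cut theorem gives a weighted family of paths in $G$ from $\mu$ to $\nu$ with total weight at most $2n\delta$ on each edge. The weight through each vertex is then at most $2n\delta\Delta+\delta=O(1/s)$.

These paths have good ends. Each maximal bad subpath, together with its two neighbours on the path, is therefore a path of thin vertices with low ends. Replace it using Lemma 2(b). A vertex $z$ gains weight only from paths that passed through one of the $O(1)$ vertices $u$ with $z\in U(u)$. So the total weight of the resulting walks that visit $z$ is still $O(1/s)$.

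**Rounding.** Concatenate the walks from the black ports, the joining walks, and the reversed walks from the white ports, splitting weights at the junctions as needed. Project to $\Gamma$ and erase loops.

This gives a flow in $\Gamma$ with unit supply at each cell with a black port and unit demand at each cell with a white port. A cell has $2^{20}$ vertices and at most one port. So the flow through it is at most $1+2^{20}\cdot O(1/s)\le2$. The integrality theorem for flows with vertex capacities gives the required paths. ∎

## 7. Connecting the cells

**Lemma 7.** *$\Gamma$ has a connected spanning subgraph of maximum degree at most $4$.*

*Proof.* Let $H$ be the graph on the good cubes in which two cubes are adjacent when an edge of $G$ joins them. It is nonempty, since by (1) every bad cube has a neighbour of larger dimension. It is connected, by Lemma 2(b) and the connectivity of $G$.

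Give an edge $CC'$ the weight $\dim C+\dim C'$, and let $\mathcal T$ be a spanning tree of $H$ of maximum weight. We claim that a cube $C$ of dimension $d$ has degree at most $2^{15}d$ in $\mathcal T$.

For each tree edge, fix a swap realizing it. By the parallel edge rule, swaps at a given position lead from $C$ to at most $2^{10}$ cubes. So at most $19\cdot2^{10}d$ tree edges at $C$ use a position that is not remote for $C$. The remaining edges have the form $CC^p$, with $p$ a remote jump.

If $C$ has fewer than $20$ remote live jumps, then (1) bounds the number of remaining edges by $7(20d+19)$, and the claim follows. So suppose it has at least $20$.

Fix $u\in C$. For remote jumps $p,q$ that are far from each other, let $C^{pq}$ be the cube containing $\tau_p\tau_qu$. By Lemma 1(b),
$$S(C^{pq})=S(C^p)\cup S(C^q).$$
This set contains neither $p$ nor $q$, so $C^{pq}$ is distinct from, and adjacent to, both $C^p$ and $C^q$.

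First, every tree edge $CC^p$ has $\dim C^p>d$. Otherwise, choose a remote live jump $q$ far from $p$. All three edges of the path $C,C^q,C^{pq},C^p$ are then heavier than $CC^p$. One of them can replace $CC^p$ in $\mathcal T$, contradicting maximality.

Second, there are no two tree edges $CC^p$ and $CC^q$ with $p,q$ far. Otherwise, $C^p$ and $C^q$ lie in different components of $\mathcal T-C$. The cube $C^{pq}$ has dimension greater than $d$ and lies outside one of these components, say that of $C^p$. Replacing $CC^p$ by $C^{pq}C^p$ gives a heavier spanning tree.

So there are at most $10$ remaining edges, and the claim is proved.

Now root $\mathcal T$. By the parallel edge rule, each tree edge at $C$ can be realized from at least $2^{d-10}$ vertices of $C$, and hence from at least $2^{d-30}$ cells. For $d\ge60$ we have $2^{d-30}\ge2^{15}d$. We can therefore realize the edges from $C$ to its children by edges of $\Gamma$ starting in distinct cells of $C$. Each cell then meets at most two chosen edges, one to a child and one to the parent.

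Finally, the cells of each cube form a hypercube in $\Gamma$. Add a Hamilton path of each of these hypercubes. ∎

## 8. Proof of the Theorem

Suppose that cells $K$ and $K'$ are joined by an edge from $u$ to $u'=\tau_pu$. The ten smallest members of $S(u)$ that are far from $p$ are among the twenty smallest members of both $S(u)$ and $S(u')$. By the parallel edge rule, there are $2^{10}$ disjoint edges between $K$ and $K'$. Half of them have their black end in $K$, and half have their white end in $K$.

Choose the following paths, which we call *links*:

1. All the connectors of Lemma 4.
2. For each edge $KK'$ of the subgraph in Lemma 7, two edges between $K$ and $K'$, one with its black end in $K$ and one with its white end in $K$.
3. For each step $K\to K'$ of each path in Lemma 6, one edge with its white end in $K$ and its black end in $K'$.

A cell receives at most $2+8+4=14$ ends of links. There are $2^9$ disjoint candidates for each required edge, so we can choose the links greedily to be pairwise vertex-disjoint.

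Every cell contains equally many black and white ends. Indeed, connectors of kind (ii) and the links in item 2 contribute equally to both colours. The links in item 3 contribute one extra white end to a cell with a black port, one extra black end to a cell with a white port, and equally to both colours in every other cell. By item 2, every cell contains some ends, and the links connect all the cells.

In each cell, pair the black ends with the white ends. Following links and pairs alternately decomposes the links into closed circuits. Choose the pairings to minimize the number of circuits.

If there were more than one circuit, connectivity would give a cell containing pairs $(b,w)$ and $(b',w')$ from different circuits. Replacing them by $(b,w')$ and $(b',w)$ would merge those circuits. This is the usual switching argument for Euler tours with prescribed transitions [1]. Hence there is exactly one circuit.

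Each cell is a copy of $Q_{20}$ containing between one and seven pairs. By (B), its vertices can be partitioned into paths joining these pairs. Substituting these paths for the pairs turns the circuit into a cycle of $G$. It contains every good vertex and, by Lemma 4, every bad vertex except the $\mathrm{si}(P)$ discarded fixed points. Its length is therefore $e(P)-\mathrm{si}(P)$. ∎
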